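\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{teo*}{Theorem}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}

\title[Colored Alexander invariants and cone manifolds]{On the colored Alexander invariants of closed braids and the volume of cone manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
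We study the colored Alexander invariants of closed braids at colors corresponding to non-zero cone angles. For every braid whose Burau matrix has a dominant eigenvalue, we show that over an interval of cone angles the traces which make up the invariant grow exactly as the volume of a $PSL(2,\C)$ representation. For random knots and every orbifold angle up to $\pi$, we prove the lower bound predicted by J.~Murakami's conjecture, with the conjectured constant, when the length of the braid tends to infinity before the order of the root of unity.
\end{abstract}

\maketitle

\noindent{\bf Mathematics Subject Classification (2020).} 57K16; 57K32, 32G34, 37H15.

\section*{Introduction}

The colored Alexander invariant $\langle K,a\rangle_n$ of \cite{ADO} is built from the $n$-dimensional modules $V^a$ of $\mathcal U_{\xi}(sl_2)$, $\xi=\exp(\pi\sqrt{-1}/n)$, whose highest weight $a$ is a continuous parameter. At $a=\frac{n-1}2$ it gives the Kashaev invariant, which is expected to grow as the volume of the knot complement (\cite{Kas}, \cite{MM}). J.~Murakami conjectured in \cite{M} that for other real colors $\frac{2\pi}n\log|\langle K,a\rangle_n|$ tends to the volume of the hyperbolic cone manifold along $K$ with angle $2\pi|2a+1-n|/n$; see \cite{G} for the colored Jones analogue. Costantino and Murakami \cite{CM} extended the invariant to graphs and recovered from it the volume of a truncated tetrahedron. They then asked how the invariant of a hyperbolic knot behaves at a general color, and what this behavior means geometrically.

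The answers available so far concern particular links, above all the figure-eight knot (\cite{ChM}; see \cite{MY}, \cite{Kak} for the colored Jones invariant). Even at the Kashaev color the proofs treat special families, such as the double twist knots of \cite{M2}. A result valid for all knots is that of Garoufalidis and L\^e \cite{GL}, but it concerns a regime with no exponential growth. Here we give two answers for closed braids on any number $m\ge3$ of strands.

In Section 1 we recall how the invariant of a closed braid $\hat\beta$ is a linear combination of the traces $\chi_j(\beta)$ of $\beta$ on the multiplicity spaces of $V^{ma-j}$ in $(V^a)^{\otimes m}$. We then compute these traces from the Knizhnik--Zamolodchikov (KZ) equation. The number $j$ determines a cone angle along the braid axis $A$. Section 2 finds the asymptotics of $\chi_j(\beta)$ for a fixed braid.

\begin{teo*}[Theorem \ref{th:fixed} below]
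Let $\beta\in B_m$ and $\ell\in\mathbb R$. Suppose that the reduced Burau matrix of $\beta$ at $e^{-2\pi\sqrt{-1}\ell}$ has a simple eigenvalue larger in modulus than all the others. Then there are $\tau_0>0$ and a path of representations $\varrho_\tau$ of $\pi_1(S^3\setminus(\hat\beta\cup A))$ in $PSL(2,\C)$ with the following properties. The meridians of $\hat\beta$ rotate by $2\pi\ell$, the longitude of $A$ rotates by $2\pi(m\ell-2\tau)$, and
$$\lim_{n\to\infty}\frac{2\pi}n\log|\chi_{j_n}(\beta)|=|\Vol(\varrho_\tau)|>0$$
whenever $2a_n/n\to\ell$ and $j_n/n\to\tau\in(0,\tau_0)$.
\end{teo*}

For $\ell=\frac12$ the hypothesis holds, by the Perron--Frobenius theorem, for every alternating braid which involves all the generators. That the Schlesinger equations are the classical limit of the KZ equation is due to Reshetikhin \cite{Re} and Harnad \cite{Ha}. What has to be proved is that the classical solution really controls the trace. We deduce this from a cluster expansion, which shows that the trace has no zeros for complex values of the parameters.

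Section 3 deals with knots in $S^3$ and with large cone angles. Let $K_t$ be the knot obtained by closing up the braid traced in time $t$ by $m$ independent Brownian particles on the sphere. Let $\Vol_r(K)$ be the simplicial volume of the orbifold of angle $2\pi/r$ along $K$, normalized to be the hyperbolic volume when the orbifold is hyperbolic. Call a color $a$ \emph{admissible} if $\alpha=2a+1-n$ is irrational, $|\alpha|\le\frac{n-1}2$, and $\alpha$ is at distance less than $1/m$ from $\Z$. Every angle in $[0,\pi]$ is a limit of angles of admissible colors.

\begin{teo*}[Theorem \ref{th:random} below]
Let $a$ be admissible and $\varepsilon>0$. With probability tending to $1$ as $t\to\infty$,
$$\frac1t\log|\langle K_t,a\rangle_n|\ge\frac m{16n}\Big((m-2)(n-1)^2-(2m-3)\alpha^2-1\Big)-\varepsilon .$$
Moreover, let $r\ge2$ and let $a_n$ be admissible colors whose angles tend to $2\pi/r$. Then for all large $n$, with probability tending to $1$ as $t\to\infty$,
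$$\frac{2\pi}n\log|\langle K_t,a_n\rangle_n|\ge(1-\varepsilon)\Vol_r(K_t).$$
\end{teo*}

The two sides are compared through one intersection number. It is the degree of a line bundle of the KZ system, and in the limit it is also a Weil--Petersson area, whose potential is the renormalized volume. The bound of a Lyapunov exponent by a degree goes back to Kontsevich \cite{Kon}, and was developed in \cite{EKMZ} and, for Brownian motion on compact K\"ahler manifolds, in \cite{DD}. The line bundle we use comes from the reduction of KZ solutions to Virasoro correlators (\cite{FGPP}). Viaggi \cite{Vi} proved a law of large numbers for the volumes of random $3$-manifolds. Two probabilistic lemmas are proved in the Appendix.

Neither theorem proves the conjecture of \cite{M} for a given knot. The first holds on an interval of angles which depends on $\beta$, and we do not claim that $\varrho_\tau$ is the holonomy of a cone structure. The second is an inequality, in which $t\to\infty$ before $n\to\infty$. So the following remain open.

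\begin{question}
When the path $\varrho_\tau$ continues through hyperbolic cone structures, does the first theorem remain true along all of it?
\end{question}

\begin{question}
Is the second inequality asymptotically an equality?
\end{question}

\section{Braid group representations and the KZ equation}

Throughout, $m\ge3$, $n\ge2$, and $a$ is real and irrational. We put $\lambda=2a$ and $\alpha=\lambda+1-n$. The braid group is $B_m$ and the pure braid group is $P_m$.

\subsection{The representations}
Let $V=V^a$, with its weight basis $e_0,\dots,e_{n-1}$ (\cite[\S1]{CM}). Put $q=\xi^2$ and $T=\xi^{-2\lambda}$. We divide the $R$-matrix of \cite{CM} by $\xi^{2a^2}$ and rescale the monomial basis of $V^{\otimes m}$ by powers of $T^{1/2}$. The generator $\sigma_i$ then acts on the factors $i,i+1$ by
\begin{equation}\label{eq:R}
e_u\otimes e_v\longmapsto\sum_k\binom uk_{\!q}\,(Tq^v;q)_k\,(Tq^v)^{u-k}\;e_{v+k}\otimes e_{u-k},
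\end{equation}
where $e_u=0$ for $u\ge n$ and $(x;q)_k=\prod_{i=0}^{k-1}(1-xq^i)$. The Clebsch--Gordan decomposition gives
$$V^{\otimes m}=\bigoplus_{j=0}^{(m-1)(n-1)}W_j\otimes V^{ma-j}.$$
Let $\chi_j(\beta)$ be the trace of $\beta$ on $W_j$. The construction of \cite[\S3]{CM} gives (see also \cite{Ito})
\begin{equation}\label{eq:closure}
|\langle\hat\beta,a\rangle_n|=\Big|\sum_jd_j\,\chi_j(\beta)\Big|,
\end{equation}
where $d_j\neq0$ is the modified dimension of $V^{ma-j}$. The generator $\sigma_i$ is diagonalizable with eigenvalues $(-1)^k\xi^{k(k-1)-2\lambda k}$, $0\le k<n$. The full twist acts on $W_j$ by $\xi^{2j(j-1)-2m\lambda j}$.

Let $\cA=\bigoplus_S\End(S)$, where $S$ ranges over the isomorphism classes of composition factors of $V^{\otimes m}$ under $B_m$. Let $\rho:B_m\to\cA$ be the natural map.

\begin{lemma}\label{lem:algebra}
The image of any finite index subgroup of $B_m$ spans $\cA$. There is a linear form $\Phi$ on $\cA$, vanishing on no non-zero left ideal, such that $|\langle\hat\beta,a\rangle_n|=|\Phi(\rho(\beta))|$.
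\end{lemma}

\begin{proof}
The image of $B_m$ spans $\cA$ by the density theorem. As $\lambda$ is irrational, no ratio of two of the eigenvalues of $\sigma_i$ is a root of unity. So $\rho(\sigma_i)$ is a polynomial in $\rho(\sigma_i^N)$ for every $N\ge1$, which proves the first claim. The full twist shows that each $S$ occurs in only one $W_j$. Hence the sum in \eqref{eq:closure} is $\sum_Sc_S\Tr_S$, where each $c_S$ is a positive multiple of some $d_j$, and so is not zero.
\end{proof}

If we allow all $u\ge0$, then \eqref{eq:R} defines the braid group action on a tensor power of a Verma module. Let $M_j$ be the span of the $e_{u_1}\otimes\dots\otimes e_{u_m}$ with $\sum u_i=j$. The next lemma rests on a well known factorization at roots of unity (compare \cite{Ito}).

\begin{lemma}\label{lem:verma}
Suppose that $\alpha$ is at distance less than $1/m$ from $\Z$. For every composition factor $S$ of $M_j$ under $P_m$ there is $C$ such that $\|S(g)\|\le C\|\rho(g)\|$ for all $g\in P_m$.
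\end{lemma}

\begin{proof}
Write $u=u'+nu''$ with $0\le u'<n$, and similarly for $v$ and $k$. By the $q$-Lucas theorem, the coefficient in \eqref{eq:R} is the product of the same coefficient for $u',v',k'$ and of
$$\binom{u''}{k''}(1-T^n)^{k''}\,T^{n(u''-k'')}.$$
It vanishes unless $k'\le u'$. Therefore $\sum_iu_i''$ does not decrease, and it increases exactly when $v'+k'\ge n$. The graded pieces of the resulting filtration are subrepresentations of $V^{\otimes m}\otimes\Sym^p(\C^m)$, where $\C^m$ is the Burau representation at $T^n=e^{-2\pi\sqrt{-1}\alpha}$. By the assumption on $\alpha$, Squier's form \cite{Sq} is definite, so this Burau representation is unitary. Thus $S$ is a subquotient of the tensor product of a composition factor of $V^{\otimes m}$ with a unitary representation.
\end{proof}

\subsection{The KZ equation}
Let $\cP_j$ be the space of homogeneous polynomials of degree $j$ in $x_1,\dots,x_m$ which are invariant under simultaneous translation. Put $\partial_i=\partial/\partial x_i$ and
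$$\Omega_{ik}=-\lambda(x_i-x_k)(\partial_i-\partial_k)-(x_i-x_k)^2\partial_i\partial_k .$$
On the space $\cC$ of $m$ distinct ordered points $z=(z_1,\dots,z_m)$ of $\C$ we consider the flat connection
\begin{equation}\label{eq:KZ}
d\Psi=\frac1n\sum_{i<k}\Omega_{ik}\,d\log(z_i-z_k)\,\Psi,\qquad\Psi(z)\in\cP_j .
\end{equation}
This is the KZ equation for the action $e=\partial$, $h=\lambda-2x\partial$, $f=\lambda x-x^2\partial$ of $sl_2$ on $\C[x]$. It is restricted to the highest weight vectors, and the constant $\lambda^2/2$ is removed from $\Omega_{ik}$. By the formula for the Casimir element,
\begin{equation}\label{eq:casimir}
\textstyle\sum_{i<k}\Omega_{ik}=j(j-1)-m\lambda j\quad\text{on }\cP_j .
\end{equation}

\begin{prop}\label{prop:DK}
The trace of the monodromy of \eqref{eq:KZ} along $\beta\in B_m$ is $\Tr(\beta|M_j)-\Tr(\beta|M_{j-1})$. In particular, it equals $\chi_j(\beta)$ if $j<n$, and every composition factor of the monodromy under $P_m$ is a composition factor of $M_j$.
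\end{prop}

\begin{proof}
Replace $1/n$ by a complex variable. Both sides are entire in this variable and in $\lambda$, and their Taylor coefficients in the first are polynomials in $\lambda$. For integers $\lambda\ge j$ they agree by the Drinfeld--Kohno theorem (\cite{Dr}, \cite{Ko}), so they always agree. For $j<n$, $M_j$ is a weight space of $V^{\otimes m}$, isomorphic to $W_0\oplus\dots\oplus W_j$. The last claim follows from the linear independence of irreducible characters.
\end{proof}

\subsection{Evaluation at $x=z$}
For a solution $\Psi$ of \eqref{eq:KZ}, let $F_\Psi(z)$ be the value of the polynomial $\Psi(z)$ at $x=z$. Put $\Lambda_p=p\lambda+1-n$ and
$$\nu_0=-\frac{\Lambda_2^2}{4n},\qquad\nu_\infty=\frac{1-\Lambda_m^2+\Lambda_{m-1}^2}{4n}.$$
Since $\Lambda_p=(p-1)(n-1)+p\alpha$, we have
\begin{equation}\label{eq:degree}
\mathsf d:=(m-1)\nu_0-\nu_\infty=\frac{(m-2)(n-1)^2-(2m-3)\alpha^2-1}{4n}.
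\end{equation}

\begin{lemma}\label{lem:exponents}
Let $j\ge0$ satisfy $|\Lambda_m-2j|\le1$. Fix $z_2,\dots,z_m$. In any sector, and up to powers of the logarithm, $F_\Psi$ is $O(|z_1-z_2|^{\nu_0})$ as $z_1\to z_2$ and $O(|z_1|^{\nu_\infty})$ as $z_1\to\infty$.
\end{lemma}

\begin{proof}
Consider a system $w\,\partial_w\Psi=(R+wB(w))\Psi$, with $B$ holomorphic, and a decreasing filtration $\mathcal F^k$. Suppose that $R$ preserves the filtration and acts on $\mathcal F^k/\mathcal F^{k+1}$ by a real scalar $r_k$, and that $B\mathcal F^k\subset\mathcal F^{k-1}$. Split the filtration and multiply the $k$-th component of $\Psi$ by $w^k$. The new system has a logarithmic pole, with a triangular residue whose eigenvalues are the $r_k+k$. So a linear form which is $O(w^k)$ on $\mathcal F^k$ takes on $\Psi$ values which are $O(|w|^{\min(r_k+k)})$, up to logarithms. We apply this twice, writing
$$c_p(k)=k+\frac{k(k-1)-p\lambda k}n=\frac{(\Lambda_p-2k)^2-\Lambda_p^2}{4n}\ \ge\ -\frac{\Lambda_p^2}{4n}.$$

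First let $w=z_1-z_2$, $R=\Omega_{12}/n$, and let $\mathcal F^k$ consist of the multiples of $(x_1-x_2)^k$. The operators $\Omega_{1i}$, $i\ge3$, lower the filtration by at most one. We get $r_k+k=c_2(k)\ge\nu_0$.

Next let $w=1/z_1$, $R=-\frac1n\sum_i\Omega_{1i}$, and let $\mathcal F^{-p}$ consist of the polynomials of degree at most $p$ in $x_1$. Each $\Omega_{1i}$ raises this degree by at most one. The coefficient of $x_1^p$ in an element of $\mathcal F^{-p}$ is translation invariant of degree $j-p$ in $x_2,\dots,x_m$. Applying \eqref{eq:casimir} to $m$ and to $m-1$ variables, we see that $R$ preserves the filtration and that $-(r_{-p}-p)=c_m(j)-c_{m-1}(j-p)\le\nu_\infty$.
\end{proof}

\section{Relation between the traces and the volume of representations}

Let $A$ be the axis of $\beta$. The exterior of $\hat\beta\cup A$ is the mapping torus of $\beta$, and the longitude of $A$ bounds the fiber. We use the volume of a representation as defined by pseudo-developing maps (\cite{Du}). It vanishes on reducible representations. Suppose that, along a smooth path of representations, a curve on the $i$-th boundary torus is a rotation of angle $\theta_i$ and a dual curve has signed translation length $l_i$ along the same axis. Then Hodgson's formula (\cite{Ho}, \cite[\S4.5]{CCGLS}) reads
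\begin{equation}\label{eq:schlafli}
d\Vol=-\tfrac12\textstyle\sum_il_i\,d\theta_i .
\end{equation}

\begin{teo}\label{th:fixed}
Let $\beta\in B_m$ and $\ell_0\in\mathbb R$. Suppose that the reduced Burau matrix of $\beta$ at $e^{-2\pi\sqrt{-1}\ell_0}$ has a simple eigenvalue $\mu_0$ larger in modulus than all the others. Then there are $\tau_0>0$ and an analytic path $\varrho_\tau$, $0\le\tau<\tau_0$, of representations of $\pi_1(S^3\setminus(\hat\beta\cup A))$ in $PSL(2,\C)$ such that:
\begin{enumerate}
\item $\varrho_0$ is reducible;
\item $\varrho_\tau$ sends the meridians of $\hat\beta$ to rotations of angle $2\pi\ell_0$, and the longitude of $A$ to a rotation of angle $2\pi(m\ell_0-2\tau)$;
\item if the colors $a_n$ are irrational, $2a_n/n\to\ell_0$ and $j_n/n\to\tau\in(0,\tau_0)$, then
$$\lim_{n\to\infty}\frac{2\pi}n\log|\chi_{j_n}(\beta)|=|\Vol(\varrho_\tau)|>0 .$$
\end{enumerate}
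\end{teo}

\subsection{A zero-free region}
Let $E$ be a finite dimensional vector space and $B\in\End(E)$. Let $Q:[0,1]\to\End(E\otimes E)$ be piecewise continuous and commute with the flip. Write $Q_{bc}$ for $Q$ acting on the factors $b,c$ of $E^{\otimes j}$. For $\tau\in\C$ consider the time-ordered exponential
$$U_j=B^{\otimes j}\,\operatorname{Texp}\Big(\frac\tau j\int_0^1\sum_{b<c}Q_{bc}(s)\,ds\Big),$$
restricted to $\Sym^jE$.

\begin{lemma}\label{lem:zerofree}
Let $B_0$ have a simple eigenvalue $\mu_0$ larger in modulus than all the others, and let $M>0$. There is $\delta>0$ with the following property. If $\|B-B_0\|<\delta$, $\|Q\|\le M$, $|\tau|<\delta$ and $j$ is large, then $\Tr U_j=e^{jf_j}$, where $f_j$ depends holomorphically on $(B,Q,\tau)$ and $|f_j-\log\mu_0|\le1$.
\end{lemma}

\begin{proof}
We may assume $\mu_0=1$. Choose a Hermitian metric for which $B_0=1\oplus B'$ with $\|B'\|<1$, and let $x_0$ be the unit eigenvector of the first summand. For $\eta\in E^*$ and $x\in E$ put $K(\eta,x)=\eta^{\otimes j}(U_jx^{\otimes j})$. Then
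\begin{equation}\label{eq:coherent}
\Tr U_j=\dim(\Sym^jE)\int_{\|x\|=1}K(x^*,x)\,dx
\end{equation}
for the invariant probability measure.

Expand $U_j$ in its Dyson series. Each term is indexed by a sequence of pairs in $\{1,\dots,j\}$. Put $\theta=eM|\tau|\le\frac12$. The terms with $p\ge r/2$ pairs, all inside a given set of $r$ indices, have total norm at most
\begin{equation}\label{eq:dyson}
\frac1{p!}\Big(\frac{M|\tau|r^2}{2j}\Big)^p\le\Big(\frac{\theta r}j\Big)^p .
\end{equation}
A term which involves exactly $r$ indices has $p\ge r/2$. Summing over the sets of indices involved, we get for unit vectors $x$
\begin{equation}\label{eq:away}
|K(x^*,x)|\le2\big(|x^*(Bx)|+\|B\|\sqrt\theta\big)^j .
\end{equation}

Now let $(\eta,x)$ be near $(x_0^*,x_0)$. Group the terms according to the connected components of the graph formed by their pairs. Operators acting on disjoint sets of factors commute, so
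$$K(\eta,x)=\eta(Bx)^j\sum_{\{S_i\}}\prod_iw(S_i),$$
where the sum is over families of disjoint subsets with at least two elements. A connected term on $r$ indices has $p\ge r-1$. Hence \eqref{eq:dyson} gives $|w(S)|\le C^r(\theta r/j)^{r-1}$ for $|S|=r$, and for small $\theta$
$$\sum_{S\ni1}|w(S)|e^{|S|}\le\sum_{r\ge2}\frac{j^{r-1}}{(r-1)!}(eC)^r\Big(\frac{\theta r}j\Big)^{r-1}=O(\theta).$$
By the Koteck\'y--Preiss criterion \cite{KP}, the sum over families does not vanish and its logarithm is $O(j)$. By the Schwarz lemma in $\tau$ it is $O(j\theta)$. So, on a fixed neighborhood, $\frac1j\log K$ is holomorphic and equals $\log\eta(B_0x)+O(\delta)$.

In the affine chart $x=x_0+y$, $\eta=x_0^*+y'$, the integral \eqref{eq:coherent} is taken over $y'=\bar y$, and its phase is
$$\log(1+y'B'y)-\log(1+y'y)+O(\delta).$$
For $\delta=0$ this phase has a critical point at the origin, and the real part of its Hessian is negative definite on the contour. Fix a small ball in the contour around the origin, and then take $\delta$ small. There is one critical point, at distance $O(\delta)$ from the origin, and the critical value $S_j$ is $O(\delta)$. Translate the contour through this point. The saddle point method, which is uniform on bounded families of holomorphic phases, shows that the ball contributes
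$$e^{jS_j}\big(\det(1-B')^{-1}+O(\delta)+O(1/j)\big).$$
By \eqref{eq:away} the rest of the contour contributes $O(e^{-cj})$, with $c>0$ independent of $\delta$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:fixed}}
Represent $\beta$ by a smooth path $z(s)$, $0\le s\le1$, followed by a permutation $\pi$ of the variables. Put $c_{ik}=\frac d{ds}\log(z_i-z_k)$. Let $E=\cP_1$, so that $\cP_j=\Sym^jE$. With $\ell=\lambda/n$ and $\tau=j/n$, equation \eqref{eq:KZ} becomes
\begin{equation}\label{eq:meanfield}
\dot\Psi=\Big(\sum_bL_b+\frac\tau j\sum_{b<c}Q_{bc}\Big)\Psi .
\end{equation}
Here $L$ is $-\ell\sum c_{ik}(x_i-x_k)(\partial_i-\partial_k)$ acting on $E$. The operator $Q$ is $-\sum c_{ik}(x_i-x_k)^2\partial_i\partial_k$ on $\Sym^2E$, and is zero on $\bigwedge^2E$. From now on $\ell$ and $\tau$ are complex parameters near $\ell_0$ and $0$, independent of $j$.

Let $\dot G=LG$, $G(0)=1$. By Proposition \ref{prop:DK} for $j=1$, $B=\pi G(1)$ has the eigenvalues of the reduced Burau matrix. After conjugating $Q$ by $G\otimes G$, the monodromy of \eqref{eq:meanfield} has the form considered in Lemma \ref{lem:zerofree}. Its trace is therefore $e^{jf_j(\ell,\tau)}$, where the $f_j$ form a normal family. If $\tau=j/n<1$, this trace is $\chi_j(\beta)$. We must find the limit of $f_j$.

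\smallskip\noindent{\bf The classical equation.}
Let $U_{[s,s']}$ be the evolution operator of \eqref{eq:meanfield}, and put
$$\langle O\rangle_s=\frac{\Tr(\pi\,U_{[s,1]}\,O\,U_{[0,s]})}{\Tr(\pi\,U_{[0,1]})}.$$
For $X\in\End(E)$ let $\hat X=\frac1j\sum_bX_b$, and define $\gamma_j(s)\in\End(E)$ by $\tr(X\gamma_j(s))=\langle\hat X\rangle_s$. Lemma \ref{lem:zerofree} still applies after inserting $(e^{\zeta X}e^{\zeta'X'})^{\otimes j}$ at time $s$, for small $\zeta,\zeta'$. Apply the Cauchy estimates to the logarithm of the resulting trace. They show that $\gamma_j$ is bounded and that
\begin{equation}\label{eq:factor}
\langle\hat X\hat X'\rangle_s=\langle\hat X\rangle_s\langle\hat X'\rangle_s+O(1/j).
\end{equation}
Hence $\langle j^{-2}\sum_{b\ne c}Y_{bc}\rangle_s=\tr(Y(\gamma_j\otimes\gamma_j))+O(1/j)$ for every $Y\in\End(E\otimes E)$.

The derivative of $\langle\hat X\rangle_s$ is the expectation of the commutator of $\hat X$ with the operator in \eqref{eq:meanfield}. So the $\gamma_j$ are equicontinuous, and any limit $\gamma$ satisfies
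\begin{equation}\label{eq:hartree}
\dot\gamma=[L+\tau Q_\gamma,\gamma],\qquad\gamma(0)=\pi\gamma(1)\pi^{-1},
\end{equation}
where $Q_\gamma$ is the partial trace of $Q(1\otimes\gamma)$ over the second factor. We have $\tr\gamma=1$. Since we work on symmetric tensors, $\gamma\otimes\gamma$ is unchanged when multiplied by the flip. Thus $\gamma$ is a projector of rank one.

At $\tau=0$, $\gamma(0)$ is the dominant spectral projector of $B$. The return map of \eqref{eq:hartree} on projectors of rank one is then conjugation by $B$. The eigenvalues of its derivative at $\gamma(0)$ are the ratios of the other eigenvalues of $B$ to the dominant one, and their inverses. None of them is $1$. By the implicit function theorem, \eqref{eq:hartree} has a unique nearby solution for small $\tau$. Every limit $\gamma$ is bounded and holomorphic in $(\ell,\tau)$, so after shrinking the neighborhood it is this solution.

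\smallskip\noindent{\bf The limit of $f_j$.}
Let $\mathsf q(\gamma,\gamma')=\int_0^1\tr(Q(\gamma\otimes\gamma'))\,ds$, a symmetric bilinear form. By \eqref{eq:factor}, $\partial_\tau f_j\to\frac12\mathsf q(\gamma,\gamma)$. At $\tau=0$, $f_j$ tends to the logarithm of the dominant eigenvalue of $B$. So $f_j$ converges locally uniformly to a function $f$.

Write $\gamma=\psi\otimes y$, with $\psi\in E$, $y\in E^*$, $y(\psi)=1$ and $\dot\psi=(L+\tau Q_\gamma)\psi$. Then $\pi\psi(1)=\mu\psi(0)$ for a holomorphic function $\mu(\ell,\tau)$, with $\mu(\ell_0,0)=\mu_0$. The number $\mu$ is a simple eigenvalue of the monodromy of the linear system $L+\tau Q_\gamma$, and $\gamma$ is its spectral projector. First order perturbation theory gives
$$\partial_\tau\log\mu=\mathsf q(\gamma,\gamma)+\tau\,\mathsf q(\partial_\tau\gamma,\gamma)=\partial_\tau^2(\tau f).$$
As $f=\log\mu$ at $\tau=0$, we get $\partial_\tau(\tau f)=\log\mu$. Therefore, for the sequences in (3),
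\begin{equation}\label{eq:growth}
\lim_{n\to\infty}\frac{2\pi}n\log|\chi_{j_n}(\beta)|=2\pi\int_0^\tau\log|\mu(\ell_0,\tau')|\,d\tau' .
\end{equation}
The determinant of the Burau matrix has modulus $1$, so $|\mu_0|>1$. We choose $\tau_0<1$ such that $|\mu|>1$ on $[0,\tau_0)$.

\smallskip\noindent{\bf The representations.}
Let $\ell=\ell_0$, which is not an integer because $|\mu_0|>1$. Write $\psi=\sum p_ix_i$, and lift $y$ to a point $(y_1,\dots,y_m)$. Then $\sum p_i=0$ and $\sum p_iy_i=1$. Equation \eqref{eq:hartree} lifts to $\dot p_i=\partial H/\partial y_i$, $\dot y_i=-\partial H/\partial p_i$, where
$$H=-\sum_{i<k}c_{ik}\big(\ell(y_i-y_k)(p_i-p_k)+\tau(y_i-y_k)^2p_ip_k\big).$$
The matrices
$$A_i=\begin{pmatrix}\frac\ell2-\tau y_ip_i&\ell y_i-\tau y_i^2p_i\\ \tau p_i&-\frac\ell2+\tau y_ip_i\end{pmatrix}$$
have eigenvalues $\pm\ell/2$, and $\tau H=\sum c_{ik}(\tr A_iA_k-\ell^2/2)$. They satisfy the Schlesinger equations $\dot A_i=\sum_kc_{ik}[A_k,A_i]$. So the system $dY=\sum_iA_i\,d\log(w-z_i(s))\,Y$ is flat on the complement of the braid in $\C\times[0,1]$.

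After one period and the permutation $\pi$, $(p,y)$ is replaced by $(\mu p,\mu^{-1}y+\text{const})$. This conjugates all the $A_i$ by one upper triangular matrix with diagonal entries $\mu^{\mp1/2}$. We glue the two ends by this matrix, and let $\varrho_\tau$ be the holonomy. For $\tau=0$ all the matrices are upper triangular, which gives (1).

The sum $\sum A_i$ is upper triangular with eigenvalues $\pm(m\ell/2-\tau)$, and the $ds$ component of the connection tends to zero as $w\to\infty$. So the meridian of $A$ is loxodromic, with translation length $\log|\mu|$. The longitude of $A$ commutes with it, and is a rotation of angle $2\pi(m\ell-2\tau)$. This gives (2). The angles along $\hat\beta$ are constant, so \eqref{eq:schlafli} becomes $d\Vol=\pm2\pi\log|\mu|\,d\tau$. Since $\Vol(\varrho_0)=0$, comparison with \eqref{eq:growth} proves (3). \qed

\begin{rem}
Let $\ell_0=\frac12$, and suppose that $\beta$ lifts to a pseudo-Anosov map of the branched double cover with orientable foliations. Then $|\mu_0|$ is the dilatation, and we are at the collapse of a singular Sol structure. The regeneration of hyperbolic cone structures from such a collapse is studied in \cite{HPS} and \cite{Koz}.
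\end{rem}

\section{Invariants of random knots}

Identify $\C\cup\{\infty\}$ with the unit sphere. Let $Z_t$ consist of $m$ independent Brownian motions on it, with generator $\frac12\Delta$ and uniform initial distribution. Almost surely $Z_t$ stays in $\cC$, and the process is stationary, reversible and ergodic. Choose, measurably in $z$, a path from a base point of $\cC$ to each $z\in\cC$. These paths close up $Z|_{[0,t]}$ to a pure braid $g_t$. Let $\sigma=\sigma_1\cdots\sigma_{m-1}$, and let $K_t$ be the closure of $\sigma g_t$. It is a knot. We say that an event holds \emph{with high probability} if its probability tends to $1$ as $t\to\infty$.

Let $M_r(K)$ be the $r$-fold cyclic branched cover of $K$, let $\|\cdot\|$ be the Gromov norm, and let $v_3$ be the volume of the regular ideal tetrahedron. We put $\Vol_r(K)=v_3\|M_r(K)\|/r$. Admissible colors were defined in the Introduction.

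\begin{teo}\label{th:random}
Let $\varepsilon>0$.
\begin{enumerate}
\item For every admissible color $a$, with high probability
$$\log|\langle K_t,a\rangle_n|\ge\Big(\frac{m\,\mathsf d}4-\varepsilon\Big)t,$$
where $\mathsf d$ is given by \eqref{eq:degree}.
\item For every $r\ge2$, with high probability
$$\Vol_r(K_t)\le\Big(\frac{\pi m}8\Big(m-2-\frac{2m-3}{r^2}\Big)+\varepsilon\Big)t .$$
\item If the $a_n$ are admissible and $|2a_n+1-n|/n\to1/r$, then for every large $n$, with high probability
$$\frac{2\pi}n\log|\langle K_t,a_n\rangle_n|\ge(1-\varepsilon)\Vol_r(K_t).$$
\end{enumerate}
\end{teo}

Part (3) follows from the other two. Indeed, $\frac{2\pi}n\cdot\frac{m\mathsf d}4$ tends to $\frac{\pi m}8\big(m-2-\frac{2m-3}{r^2}\big)$, which is positive.

\subsection{Growth of the invariant}
As $a$ is admissible, $\Lambda_m\ge0$, and we can choose $j$ as in Lemma \ref{lem:exponents}. Fix a Hermitian norm on $\cP_j$. Let $U_t$ be the parallel transport of \eqref{eq:KZ} along $Z|_{[0,t]}$. Define a linear form on $\cP_j$ by
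$$\epsilon_z(\Psi)=\Psi|_{x=z}\ \prod_{i<k}|z_i-z_k|^{-\nu_0}\ \prod_i(1+|z_i|^2)^{\mathsf d/2}.$$
It is not zero on $(x_1-x_2)^j$, and $\log\|\epsilon_z\|$ is integrable on $\cC$. By Lemma \ref{lem:exponents} and \eqref{eq:degree}, on a solution it grows at most logarithmically when two particles collide or when one goes to $\infty$. Put $u_t=\log\|\epsilon_{Z_t}\circ U_t\|$. The following lemma is proved in Appendix \ref{app:moments}.

\begin{lemma}\label{lem:moments}
The variables $\log\|U_t^{\pm1}\|$ and $\sup_{s\le t}\max(u_s,0)$ are integrable.
\end{lemma}

\begin{prop}\label{prop:lyapunov}
With high probability, $\log\|\rho(g_t)\|\ge(m\mathsf d/4-\varepsilon)t$.
\end{prop}

\begin{proof}
Given $Z_0$, $u_t$ is the value at $Z_t$ of the function
$$\tfrac12\log\sum_b|F_{\Psi_b}|^2-\nu_0\sum_{i<k}\log|z_i-z_k|+\frac{\mathsf d}2\sum_i\log(1+|z_i|^2)$$
on the universal cover of $\cC$. Here the $\Psi_b$ are the solutions which form an orthonormal basis at $Z_0$. The first term is plurisubharmonic and the second is pluriharmonic. On the unit sphere $\Delta\log(1+|z|^2)=1$. So the Laplacian of this function is at least $m\mathsf d/2$, and $u_t-m\mathsf dt/4$ is a local submartingale. By Lemma \ref{lem:moments} and Fatou's lemma, $\E u_t\ge\E u_0+m\mathsf dt/4$. Now $u_0=\log\|\epsilon_{Z_0}\|$ and $u_t\le\log\|\epsilon_{Z_t}\|+\log\|U_t\|$. By stationarity,
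$$\E\log\|U_t\|\ge m\mathsf dt/4 .$$

By Kingman's theorem, $\frac1t\log\|U_t\|$ converges along the integers to a constant $\Lambda\ge m\mathsf d/4$. The top exponent of a block triangular cocycle is the largest of those of its diagonal blocks (\cite{FK}). So some irreducible subquotient $S$ of the local system also has exponent $\Lambda$. Passing to real $t$, and closing up the path, multiplies the transport by factors whose laws form a tight family. Hence $\frac1t\log\|S(g_t)\|\to\Lambda$ in probability. We conclude by Proposition \ref{prop:DK} and Lemma \ref{lem:verma}.
\end{proof}

The next lemma, proved in Appendix \ref{app:escape}, prevents the terms of \eqref{eq:closure} from cancelling. We write $\Prob_z$ for the law given $Z_0=z$, and $dz$ for the uniform probability measure on $\cC$.

\begin{lemma}\label{lem:escape}
For every $\delta>0$ there are $s,\eta>0$ such that
$$\int_{\cC}\ \sup_{X\in\cA,\ \|X\|=1}\Prob_z\big(|\Phi(\rho(\sigma g_s)X)|\le\eta\big)\,dz<\delta .$$
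\end{lemma}

Apply this lemma to the last $s$ units of time, with $X=\rho(g_{t-s})/\|\rho(g_{t-s})\|$. By the Markov property and Lemma \ref{lem:algebra},
$$|\langle K_t,a\rangle_n|\ge\eta\,\|\rho(g_{t-s})\|$$
with probability at least $1-\delta$. Together with Proposition \ref{prop:lyapunov}, this proves part (1) of Theorem \ref{th:random}.

\subsection{Growth of the volume}
We use the following known results. In (a)--(c), $\Sigma$ is a closed surface of genus at least two, and $V_R(X,X')$ is the renormalized volume of the quasi-Fuchsian manifold with conformal boundary $X,X'$ (\cite{KS}, \cite{Sch}, \cite{BBB}). We denote by $\varphi$ the Schwarzian derivative of an end, which satisfies Nehari's bound $\|\varphi\|_\infty\le\frac32$.

\begin{enumerate}
\item[(a)] The Epstein surfaces of the hyperbolic metrics of $X$ and $X'$, taken at a fixed large distance, bound a region of volume $V_R(X,X')+O(1)$. Near its boundary, the metric is given by a universal formula in the hyperbolic metric at infinity, $\varphi$ and the distance.
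\item[(b)] If $X'$ moves in the direction of a harmonic Beltrami differential $\mu$, then $dV_R=\operatorname{Re}\int\varphi\mu$. The function $V_R(X,\cdot)$ is a potential for the Weil--Petersson metric (\cite{TT}, \cite{KS}): along a holomorphic disk with derivative $\mu$, its Laplacian is $\|\mu\|^2=\int|\mu|^2dA$. The constant can be read at the Fuchsian locus, where the Ahlfors--Weill formula gives $V_R=\frac14|\zeta|^2\|\mu\|^2+o(|\zeta|^2)$ in the disk coordinate $\zeta$.
\item[(c)] For a generically smooth family of semistable curves over a compact Riemann surface, the integral of $\|\mu\|^2$ over the base is $\pi^2\omega^2$, where $\omega$ is the relative dualizing sheaf (\cite{Wo}).
\item[(d)] A closed orientable Riemannian $3$-manifold $N$ with scalar curvature $R$ satisfies $v_3\|N\|\le\int_N(R_-/6)^{3/2}$, where $R_-=\max(-R,0)$. Indeed, Perelman's theorem (\cite[\S93]{KL}) bounds $v_3\|N\|$ by the volume of any metric with $R\ge-6$. One applies it to a Yamabe metric in the conformal class, whose Yamabe constant is at least $-\|R_-\|_{3/2}$.
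\item[(e)] Filling some cusps of a hyperbolic manifold along slopes of length at least $l>2\pi$, measured on disjoint cusp neighborhoods, gives a hyperbolic manifold. Its volume is at least $(1-4\pi^2/l^2)^{3/2}$ times the original one (\cite{FKP}).
\end{enumerate}

\noindent{\bf Passing to a closed surface.}
Let $\Pi$ be the orbifold group of the disk with $m$ cone points of order $r$. It is residually finite. Choose a $B_m$-invariant normal subgroup of finite index $D$, contained in the kernel of the map $\Pi\to\Z/r$ which sends each cone generator to $1$. We may do so in such a way that the order $p$ of the boundary loop in the quotient is as large as we wish. This subgroup defines a cover of the disk. Capping it off gives a closed surface $\Sigma$, which covers the sphere with branching orders $r,\dots,r,p$.

Let $N_t$ be the mapping torus of the lift of $\sigma g_t$ to $\Sigma$, and let $N_t^\circ$ be the part of it lying over the disk. Let $Y_t$ be the complement in $M_r(K_t)$ of the preimage of the axis. Then $N_t^\circ$ covers $Y_t$ with degree $D/r$. Dehn filling does not increase the Gromov norm, so
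$$\Vol_r(K_t)\le v_3\|N_t^\circ\|/D .$$

We now compare $N_t^\circ$ with its filling $N_t$. The canonical reducing curves of the monodromy of $N_t^\circ$ stay essential in $\Sigma$, because a disk bounded by one of them would cover a disk with at most one cone point. So the corresponding tori stay incompressible, and the Gromov norm is additive along them. The hyperbolic pieces of $Y_t$ have disjoint cusp neighborhoods on which every essential curve has length at least $1$. The $r$-th power of the boundary loop lies in $\pi_1(Y_t)$, and the filling slopes lift its $p$-th power. So they have length at least $p/r$, and (e) gives
\begin{equation}\label{eq:filling}
\Vol_r(K_t)\le\Big(1-\frac{4\pi^2r^2}{p^2}\Big)^{-3/2}\,\frac{v_3\|N_t\|}D .
\end{equation}

\noindent{\bf Comparison with the renormalized volume.}
The branched covers define a holomorphic map from the universal cover of $\cC$ to the Teichm\"uller space of $\Sigma$. Let $X_t$ be the image of the Brownian path. The manifold $N_t$ is the union of two copies of $\Sigma\times[0,1]$. The first lies over $Z|_{[0,t]}$, and the second over the path which closes it up.

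Give the first the metric of the region in (a) for $(X_0,X_t)$. In collars of the boundary, interpolate this metric to the products of the hyperbolic surfaces $X_0$, $X_t$ with an interval. As $\varphi$ is holomorphic and bounded, its covariant derivatives are bounded. So the collars have curvature and volume bounded independently of $X_0$ and $X_t$. Extend the metric over the second piece in a way which depends only on $(Z_0,Z_t)$. By (d),
\begin{equation}\label{eq:perelman}
v_3\|N_t\|\le V_R(X_0,X_t)+c(Z_0,Z_t)
\end{equation}
for a finite measurable function $c$. The laws of the variables $c(Z_0,Z_t)$, $t\ge1$, form a tight family.

\smallskip\noindent{\bf The drift.}
By (b), $h=\frac12\Delta V_R(X_0,\cdot)$ is a non-negative function on $\cC$ which does not depend on $X_0$. By Nehari's bound and the Cauchy--Schwarz inequality, $|\nabla V_R|^2\le Ch$.

To find the mean of $h$, let one particle move over $\mathbb P^1$ while the others stay fixed. The marked spheres form the blow-up of $\mathbb P^1\times\mathbb P^1$ at $m$ points of the diagonal. It has $m+1$ disjoint sections $D_i$. The $m$ fixed ones, including $\infty$, have $D_i^2=-1$, and the moving one has $D_i^2=2-m$. Let $\mathcal K$ be the relative canonical class. Then $\mathcal K^2=-m$ and $\mathcal K\cdot D_i=-D_i^2$. So, if $r_i$ is the branching order along $D_i$,
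$$\Big(\mathcal K+\sum_i\Big(1-\frac1{r_i}\Big)D_i\Big)^2=m-2+\sum_i\frac{D_i^2}{r_i^2}=m-2-\frac{2m-3}{r^2}-\frac1{p^2}=:\kappa .$$
After a base change, the branched covers extend to a semistable family whose dualizing sheaf is the pull-back of the class in parentheses. By (c), the Laplacian of $V_R$ in this particle therefore has integral $\pi^2D\kappa$ over the sphere. The sphere has area $4\pi$ and there are $m$ particles, so $h$ has mean $\pi mD\kappa/8$.

By It\^o's formula, $V_R(X_0,X_t)$ is the sum of $\int_0^th(Z_s)\,ds$ and of a martingale of variance $O(t)$. The ergodic theorem gives
$$V_R(X_0,X_t)/t\longrightarrow\pi mD\kappa/8$$
in probability. Combining this with \eqref{eq:filling} and \eqref{eq:perelman}, and taking $p$ large, we obtain part (2). This completes the proof of Theorem \ref{th:random}. \qed

\appendix
\section{Proofs of probabilistic statements}

\subsection{Proof of Lemma \ref{lem:moments}}\label{app:moments}
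Call a family of smooth functions $f$ on the universal cover of $\cC$ \emph{tame} if $|\nabla f|^2+|\Delta f|$ is bounded by one integrable function on $\cC$. By It\^o's formula and Doob's inequality, $\sup_{s\le t}|f(Z_s)-f(Z_0)|$ is then integrable, even if $f$ is chosen in the family depending on $Z_0$.

Let $\bar\cC\to(\mathbb P^1)^m$ be the Fulton--MacPherson compactification of $\cC$ (\cite{FM}). Its boundary has normal crossings, with one component for each cluster of at least two of the points $z_1,\dots,z_m,\infty$. The connection \eqref{eq:KZ} has logarithmic poles there. By \eqref{eq:casimir}, applied to the clusters, its residues have real eigenvalues.

Cover $\bar\cC$ by finitely many polydisks $O$, with coordinates $w_i$ and boundary $w_1\cdots w_k=0$. In each of them (\cite{De}), the solutions have the form
$$\Psi=G(w)\,w^{S}w^{N}v,\qquad w^N=\prod_{i\le k}\exp(N_i\log w_i),$$
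and similarly for $w^S$. Here $v$ is a constant vector, and $G^{\pm1}$ are meromorphic with poles on the boundary. The matrices $S_i$ are real and diagonal, the $N_i$ are strictly upper triangular, and they all commute. Put
$$Y=1+\sum_{i\le k}\big|\log|w_i|\big|,\qquad J=\operatorname{diag}(1,2,3,\dots),\qquad|\Psi|_O=\|Y^Jw^Nv\| .$$
This is a single-valued norm on the bundle over $O\cap\cC$. It has three properties.
\begin{itemize}
\item As $Y^JN_iY^{-J}=O(1/Y)$ and $Y$ is pluriharmonic, the forms $d$ and $\partial\bar\partial$ of $\log|\Psi|_O$ are $O(b)$ and $O(b^2)$, where $b=\sum_{i\le k}|dw_i|/(|w_i|Y)$.
\item On a sector, $|\Psi|_O$ is within a power of $Y$ of $\|v\|$. So on overlaps two such norms are within a power of $Y$ of each other.
\item $\log|\Psi|_O=\log\|\Psi\|+O(Y)$.
\end{itemize}
Let $\mathcal L(\Psi)$ be the average of the functions $\log|\Psi|_O$ by a partition of unity. Its derivatives satisfy the same bounds, with $b+\log(1+Y)\sum_i|dw_i|$ in place of $b$. The square of this expression is dominated by a $(1,1)$-form with integrable coefficients. The K\"ahler form of $(\mathbb P^1)^m$ pulls back to a smooth form on $\bar\cC$. So the functions $\mathcal L(\Psi)$, for all non-zero solutions $\Psi$, form a tame family. In the same way the local functions $\log Y$ glue to a tame function, which we still denote by $\log Y$. The function $Y$ is integrable.

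Apply this to the solutions which form an orthonormal basis at $Z_0$. The third property shows that $\max(\log\|U_t\|,0)$ is integrable. By reversibility the same holds for $U_t^{-1}$, which gives the first claim.

For the second claim, note that in $O$ the modulus of $\epsilon_z(\Psi)$ is comparable to $|\sum_lf_l(w)(w^Nv)_l|$. Each $f_l$ is a meromorphic function multiplied by real powers of $w_1,\dots,w_k$. By Lemma \ref{lem:exponents}, $f_l$ has non-negative order along the components which correspond to clusters of two points. Let $\delta(z)$ be the smallest spherical diameter of three of the points $z_1,\dots,z_m,\infty$. Then $\delta\le C|w_i|$ if $w_i=0$ is one of the other components. Hence
$$\log|\epsilon_z(\Psi)|\le\mathcal L(\Psi)+C\big(1+|\log Y|+|\log\delta|\big).$$
For each triple, the logarithm of the sum of the squared chordal distances is tame, because triple collisions have real codimension four. So the supremum of the right-hand side over $[0,t]$ is integrable. \qed

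\subsection{Proof of Lemma \ref{lem:escape}}\label{app:escape}
The argument adapts Furstenberg's proof that stationary measures give no mass to subspaces; compare \cite{DD}.

For a subgroup $H\subset P_m$, let $k_s^H(z)$ be the heat kernel of the corresponding cover of $\cC$, evaluated on the diagonal at the marked lift of $z$. It is a sum over $H$ of terms of a fixed convergent series. So it is continuous on the compact space of subgroups of $P_m$, in which the subgroups of infinite index form a closed subset. For such a subgroup the cover is connected and has infinite volume, so $k_s^H(z)$ decreases to $0$ by the spectral theorem. By Dini's theorem,
$$b_s(z)=\sup\{k_s^H(z):[P_m:H]=\infty\}$$
decreases to $0$. It is uniformly bounded for $s\ge1$.

Let $\mathcal X\subset\cA$ be a subspace which is not a left ideal. By Lemma \ref{lem:algebra}, its stabilizer in $P_m$ has infinite index. So, for any subspace $\mathcal X'$, the density of the event $\{Z_s=z',\ \rho(g_s)\mathcal X=\mathcal X'\}$ under $\Prob_z$ is at most $\sqrt{b_s(z)b_s(z')}$.

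Let $\mathcal E_s(\mathcal X)$ be the event that $\Phi$ vanishes on $\rho(\sigma g_s)\mathcal X$. It is empty if $\mathcal X$ is a non-zero left ideal. Put
$$p_s^k(z)=\sup_{\dim\mathcal X=k}\Prob_z(\mathcal E_s(\mathcal X)).$$
We show by descending induction on $k\ge1$ that $\int p_s^k\,dz\to0$. For $k=\dim\cA$ this is clear.

Fix an integer $N$. By the induction hypothesis, we can choose $s'$ such that $p^{k+1}_{s'}(z')<1/N^2$ outside a set of $z'$ of measure $1/N$. For such $z'$, the events $\mathcal E_{s'}(\mathcal X')$ of two distinct $k$-dimensional subspaces meet with probability less than $1/N^2$. By inclusion and exclusion, fewer than $N$ of these events have probability greater than $2/N$. The Markov property at time $s$ now gives
$$\int p^k_{s+s'}\,dz\le\frac3N+N\int b_s\,dz .$$
Letting $s\to\infty$ and then $N\to\infty$ completes the induction.

Finally, choose $s$ with $\int p_s^1\,dz<\delta$. The unit sphere of $\cA$ is compact. So for each $z$ the supremum in the statement decreases to $p_s^1(z)$ as $\eta\to0$, and we conclude by dominated convergence. \qed

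\begin{thebibliography}{CCGLS}
\bibitem[ADO]{ADO} Y. Akutsu, T. Deguchi, T. Ohtsuki, \emph{Invariants of colored links}, J. Knot Theory Ramifications 1 (1992).
\bibitem[BBB]{BBB} M. Bridgeman, J. Brock, K. Bromberg, \emph{Schwarzian derivatives, projective structures, and the Weil--Petersson gradient flow for renormalized volume}, Duke Math. J. 168 (2019).
\bibitem[ChM]{ChM} J. Cho, J. Murakami, \emph{Some limits of the colored Alexander invariant of the figure-eight knot and the volume of hyperbolic orbifolds}, J. Knot Theory Ramifications 18 (2009).
\bibitem[CCGLS]{CCGLS} D. Cooper, M. Culler, H. Gillet, D. Long, P. Shalen, \emph{Plane curves associated to character varieties of 3-manifolds}, Invent. Math. 118 (1994).
\bibitem[CM]{CM} F. Costantino, J. Murakami, \emph{On the $SL(2,\C)$ quantum $6j$-symbols and their relation to the hyperbolic volume}, Quantum Topol. 4 (2013).
\bibitem[DD]{DD} J. Daniel, B. Deroin, \emph{Lyapunov exponents of the Brownian motion on a K\"ahler manifold}, arXiv:1702.02551.
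\bibitem[De]{De} P. Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem[Dr]{Dr} V. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. 1 (1990).
\bibitem[Du]{Du} N. Dunfield, \emph{Cyclic surgery, degrees of maps of character curves, and volume rigidity for hyperbolic manifolds}, Invent. Math. 136 (1999).
\bibitem[EKMZ]{EKMZ} A. Eskin, M. Kontsevich, M. M\"oller, A. Zorich, \emph{Lower bounds for Lyapunov exponents of flat bundles on curves}, Geom. Topol. 22 (2018).
\bibitem[FM]{FM} W. Fulton, R. MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. 139 (1994).
\bibitem[FGPP]{FGPP} P. Furlan, A. Ganchev, R. Paunov, V. Petkova, \emph{Solutions of the Knizhnik--Zamolodchikov equation with rational isospins and the reduction to the minimal models}, Nuclear Phys. B 394 (1993).
\bibitem[FK]{FK} H. Furstenberg, Y. Kifer, \emph{Random matrix products and measures on projective spaces}, Israel J. Math. 46 (1983).
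\bibitem[FKP]{FKP} D. Futer, E. Kalfagianni, J. Purcell, \emph{Dehn filling, volume, and the Jones polynomial}, J. Differential Geom. 78 (2008).
\bibitem[GL]{GL} S. Garoufalidis, T. L\^e, \emph{Asymptotics of the colored Jones function of a knot}, Geom. Topol. 15 (2011).
\bibitem[G]{G} S. Gukov, \emph{Three-dimensional quantum gravity, Chern--Simons theory, and the A-polynomial}, Comm. Math. Phys. 255 (2005).
\bibitem[Ha]{Ha} J. Harnad, \emph{Quantum isomonodromic deformations and the Knizhnik--Zamolodchikov equations}, CRM Proc. Lecture Notes 9 (1996).
\bibitem[HPS]{HPS} M. Heusener, J. Porti, E. Su\'arez, \emph{Regenerating singular hyperbolic structures from Sol}, J. Differential Geom. 59 (2001).
\bibitem[Ho]{Ho} C. Hodgson, \emph{Degeneration and regeneration of geometric structures on three-manifolds}, thesis, Princeton, 1986.
\bibitem[I]{Ito} T. Ito, \emph{A homological representation formula of colored Alexander invariants}, Adv. Math. 289 (2016).
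\bibitem[Kak]{Kak} S. Kakuta, \emph{On the volume conjecture of the colored Jones invariants with arbitrary colors}, arXiv:2604.10472.
\bibitem[Kas]{Kas} R. Kashaev, \emph{The hyperbolic volume of knots from the quantum dilogarithm}, Lett. Math. Phys. 39 (1997).
\bibitem[KL]{KL} B. Kleiner, J. Lott, \emph{Notes on Perelman's papers}, Geom. Topol. 12 (2008).
\bibitem[Ko]{Ko} T. Kohno, \emph{Monodromy representations of braid groups and Yang--Baxter equations}, Ann. Inst. Fourier 37 (1987).
\bibitem[Kon]{Kon} M. Kontsevich, \emph{Lyapunov exponents and Hodge theory}, in The mathematical beauty of physics, World Scientific, 1997.
\bibitem[KP]{KP} R. Koteck\'y, D. Preiss, \emph{Cluster expansion for abstract polymer models}, Comm. Math. Phys. 103 (1986).
\bibitem[Koz]{Koz} K. Kozai, \emph{Hyperbolic structures from Sol on pseudo-Anosov mapping tori}, Geom. Topol. 20 (2016).
\bibitem[KS]{KS} K. Krasnov, J.-M. Schlenker, \emph{On the renormalized volume of hyperbolic 3-manifolds}, Comm. Math. Phys. 279 (2008).
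\bibitem[MM]{MM} H. Murakami, J. Murakami, \emph{The colored Jones polynomials and the simplicial volume of a knot}, Acta Math. 186 (2001).
\bibitem[MY]{MY} H. Murakami, Y. Yokota, \emph{The colored Jones polynomials of the figure-eight knot and its Dehn surgery spaces}, J. Reine Angew. Math. 607 (2007).
\bibitem[M1]{M} J. Murakami, \emph{Colored Alexander invariants and cone-manifolds}, Osaka J. Math. 45 (2008).
\bibitem[M2]{M2} J. Murakami, \emph{Complexified tetrahedrons, fundamental groups, and volume conjecture for double twist knots}, arXiv:2501.00225.
\bibitem[R]{Re} N. Reshetikhin, \emph{The Knizhnik--Zamolodchikov system as a deformation of the isomonodromy problem}, Lett. Math. Phys. 26 (1992).
\bibitem[Sch]{Sch} J.-M. Schlenker, \emph{Volumes of quasifuchsian manifolds}, arXiv:1903.09849.
\bibitem[Sq]{Sq} C. Squier, \emph{The Burau representation is unitary}, Proc. Amer. Math. Soc. 90 (1984).
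\bibitem[TT]{TT} L. Takhtajan, L.-P. Teo, \emph{Liouville action and Weil--Petersson metric on deformation spaces, global Kleinian reciprocity and holography}, Comm. Math. Phys. 239 (2003).
\bibitem[V]{Vi} G. Viaggi, \emph{Volumes of random 3-manifolds}, arXiv:1905.04935.
\bibitem[W]{Wo} S. Wolpert, \emph{The hyperbolic metric and the geometry of the universal curve}, J. Differential Geom. 31 (1990).
\end{thebibliography}

\end{document}
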